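\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[linktocpage]{hyperref}

\newcommand{\demph}[1]{\textbf{\textup{#1}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Prof}{\mathbf{Prof}}
\newcommand{\from}{\colon}
\newcommand{\pto}{\nrightarrow}
\newcommand{\sub}{\subseteq}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\CR}{CR}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\title{The eventual image of a continuous map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

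\begin{abstract}
Leinster proved that a distance-decreasing self-map of a compact metric space
has an eventual image with two dual universal properties. He asked for a theory
covering general dynamics, in which the squaring map of the Riemann sphere would
give the unit circle together with $0$ and $\infty$. We construct one for every
continuous self-map of a compact metrizable space. The map is encoded as an
endomorphism in Lawvere's category of metric spaces and profunctors. Our main
theorem states that there the two universal automorphisms coincide, and that
they are given by an isometry of a compact space. The resulting invariant
combines the decomposition of a system by Lyapunov functions with its maximal
equicontinuous factor. We compute it for all rational maps of degree at least
two. We also show that Leinster's example, together with continuity and the
case of finite sets, characterizes the chain recurrent set.
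\end{abstract}

\tableofcontents

\section{Introduction}

An endomorphism $f$ of an object $X$ determines a diagram
\begin{equation}\label{eq:seq}
\cdots \xrightarrow{f} X \xrightarrow{f} X \xrightarrow{f} X \xrightarrow{f} \cdots.
\end{equation}
Its limit is the universal automorphism mapping into $f$, and its colimit is the
universal automorphism receiving a map from $f$. Leinster~\cite{Lei} proved that
the two agree for finite sets, for finite-dimensional vector spaces, and for
compact metric spaces with distance-decreasing maps. The common object is the
\emph{eventual image} of $f$. In each of the three cases it consists of the
points that are periodic in a suitable sense.

None of these systems is chaotic. Leinster intended them as a first step
towards a categorical theory of dynamics, and he proposed a test for the next
step. For the map $z \mapsto z^2$ of the Riemann sphere, a general theory should
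produce $\T \cup \{0,\infty\}$, where $\T$ is the unit circle. None of his nine
descriptions of the eventual image does so. Here we give a theory that passes
this test. It applies to every continuous self-map of a compact metrizable
space, and the limit and colimit coincide in exactly his sense.

Two obstacles dictate its form. First, an eventual image carries an
automorphism, and squaring is not invertible on $\T$. So the desired set cannot
be the universal object itself. It will be the \emph{support} of that object,
the analogue of the fixed set of Leinster's idempotent $f^\infty$. Second, an
automorphism is always its own eventual image. But squaring is a homeomorphism
of $[0,1]$, and we want to discard the interior of that interval. So we must
encode maps in a way that does not respect composition.

We encode $f$ by a \emph{cost} $c(x,y)$, such as $d(f(x),y)$, which measures the
error in passing from $x$ to $y$. Costs are composed by minimizing total error.
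This makes $c$ an endomorphism in Lawvere's category of metric spaces and
profunctors (Section~\ref{sec:defns}). However strongly $f$ expands, the powers
of $c$ are equicontinuous, so the theory of compact semigroups applies to them
(Section~\ref{sec:precpt}).

The main theorem (Section~\ref{sec:main}) states that for every continuous $c$,
the diagram~\eqref{eq:seq} has coinciding limit and colimit. The common object
is a compact space $M_c$ with an asymmetric metric, and the induced
automorphism is an isometry. For large $n$, the least cost of an $n$-step
journey is uniformly close to the least cost of entering $M_c$, following this
isometry for $n$ steps, and leaving.

Every map has costs that are finest in a precise sense, and they all give the
same answer (Section~\ref{sec:maps}). We thereby associate with $f$,
functorially, a closed set $A(f)$ and an ordered quotient $M(f)$ of it. If the
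iterates of $f$ are equicontinuous, both are Leinster's eventual image. In
Section~\ref{sec:lyap} we describe them without costs. Every system has a single
\emph{complete Lyapunov map}, which detects both the irreversible part of the
motion and all of its rotation. When recurrent points are dense, $M(f)$ is the
maximal equicontinuous factor.

For a rational map, $M(f)$ consists of the rotation domains, the attracting
periodic points and one further point, to which the Julia set and parabolic
basins collapse (Section~\ref{sec:rat}). For the squaring map, $M(f)$ has three
points and $A(f) = \T \cup \{0,\infty\}$.

Leinster's test turns out to be very restrictive (Section~\ref{sec:cr}). Exactly
one functorial choice of closed invariant subset passes it, extends the eventual
image of finite sets, and preserves inverse limits. This is Conley's chain
recurrent set, which is also the largest of our supports. Finally,
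Section~\ref{sec:enr} answers another question from~\cite{Lei}, by deriving
the three descriptions in terms of periodic points from one theorem on enriched
categories.

To summarize, for a continuous map $f$ with a finest cost $c$, we obtain $M(f)$:
\begin{enumerate}
\item as the limit of the diagram~\eqref{eq:seq} for $c$;
\item as its colimit;
\item as the splitting of the unique idempotent limit of powers of $c$;
\item as a quotient of the set of points that are periodic at arbitrarily small
total cost;
\item as the image of the neutral set of a complete Lyapunov map.
\end{enumerate}

\paragraph*{Related and further work}
Minimizing total error is an established method in dynamics, and the supports
that arise here are known sets. For the cost $d(f(x),y)$, the support is
Easton's strong chain recurrent set~\cite{Eas}. For a finest cost it is
Auslander's generalized recurrent set~\cite{Aus}. Fathi and Pageault~\cite{FP}
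studied both as Aubry sets, and constructed real-valued Lyapunov functions for
them; see also~\cite{Wis,BSW}. The map $u_2$ in Section~\ref{sec:lyap} follows
their construction. Conley's theory~\cite{Con,Akin} has been given an
order-theoretic treatment by Kalies and Vandervorst~\cite{KV}.

The usual asymptotic object in weak KAM theory is the Peierls barrier, here
$\liminf_n c^n$~\cite{Mat,Zav}. Lemma~\ref{lemma:split} is the standard
factorization of such a barrier through its Aubry set, and the correspondence
between forward and backward weak KAM solutions is a stationary form of our
duality~\cite{BB}. The Peierls barrier forgets rotation: it vanishes identically
for an irrational rotation of the circle. We therefore use a different
idempotent, supplied by a classical lemma on compact semigroups~\cite{Num}.
Non-expansiveness was used to study limit sets of Lax--Oleinik operators
in~\cite{BR}. The closest precedent for our isometry is a theorem of Akin and
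Wiseman~\cite{AW}: a strong chain transitive map is either strong chain mixing
or has a nontrivial isometric factor. We make no transitivity assumption.

On the categorical side, Cockett, Lemay and Srinivasan~\cite{CLS} derived
eventual image duality from the existence of a Drazin inverse. That requires
stabilization after finitely many steps, which is not available here.

As far as we know, the duality theorem, the complete Lyapunov map, the
characterization of the chain recurrent set and the enrichment theorem are new.
We do not treat non-compact spaces, or Leinster's question about general modules.

\section{Definitions}\label{sec:defns}

Following \cite[Definition~2.1]{Lei}, an endomorphism $f \from X \to X$
\demph{has eventual image duality} if~\eqref{eq:seq} has a limit and a colimit,
and the $0$th projection followed by the $0$th coprojection is an isomorphism.
We then write $\im^\infty(f)$ for the common object, and
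\[
\im^\infty(f) \xrightarrow{\iota} X \xrightarrow{\pi} \im^\infty(f)
\]
for those two maps, so that $\pi\iota = 1$. The map $f^\infty = \iota\pi$ is
idempotent, and $\widetilde f = \pi f \iota$ is an automorphism. A category
\demph{has eventual image duality} if all of its endomorphisms do.

The next two definitions are Lawvere's~\cite{Law}. The infimum of the empty set
is $\infty$.

\begin{defn}
A \demph{Lawvere space} is a set $X$ with a function
$d \from X \times X \to [0,\infty]$ such that $d(x,x) = 0$ and
$d(x,z) \leq d(x,y) + d(y,z)$. Put $D(x,y) = \max\{d(x,y), d(y,x)\}$. We call $X$
\demph{compact} if $D$ separates points and defines a compact topology.
\end{defn}

\begin{defn}
A \demph{profunctor} $\phi \from X \pto Y$ between Lawvere spaces is a function
$\phi \from X \times Y \to [0,\infty]$ such that
\[
\phi(x',y') \leq d(x',x) + \phi(x,y) + d(y,y')
\]
for all $x,x',y,y'$. Its composite with $\psi \from Y \pto Z$ is
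\[
(\psi\phi)(x,z) = \inf_{y \in Y} \bigl(\phi(x,y) + \psi(y,z)\bigr).
\]
This defines a category $\Prof$, in which the identity on $X$ is $d$.
\end{defn}

Any set is a \demph{discrete} Lawvere space, with distinct points at distance
$\infty$. Between discrete spaces, every function $X \times Y \to [0,\infty]$ is a
profunctor. Between compact spaces, every profunctor is continuous. A
distance-decreasing map $h \from X \to Y$ gives a profunctor
$h_\natural(x,y) = d(h(x),y)$, and $h \mapsto h_\natural$ is a functor. It is
faithful on compact spaces.

By a \demph{metric category} we mean a category whose hom-sets carry metrics
$\rho$, such that composition is distance-decreasing in each variable. In
particular, composition is jointly continuous. We make $\Prof$ a metric category
by putting
\[
\rho(\phi,\psi) = \sup_{x,y} \bigl| e^{-\phi(x,y)} - e^{-\psi(x,y)} \bigr|.
\]
The condition on composition holds because $e^{-\psi\phi}$ is a supremum of
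products of numbers in $[0,1]$.

\section{Precompact endomorphisms}\label{sec:precpt}

Throughout this section, $f \from X \to X$ is an endomorphism in a metric
category. Put
\[
S(f) = \Cl\{f, f^2, \ldots\}, \qquad
K(f) = \bigcap_{n \geq 1} \Cl\{f^n, f^{n+1}, \ldots\}.
\]
We call $f$ \demph{precompact} if $S(f)$ is compact. The following lemma is
essentially classical~\cite{Num}. Its notation is justified by
Proposition~\ref{propn:dual}.

\begin{lemma}\label{lemma:group}
Let $f$ be precompact. Then:
\begin{enumerate}
\item $K(f)$ is an ideal of the commutative semigroup $S(f)$ and is a group,
whose identity $f^\infty$ is the only idempotent in $S(f)$;
\item $\rho(f^\infty f^n, f^n) \to 0$ as $n \to \infty$;
\item for $r \in \Z$, let $f^{\infty+r}$ be the $r$th power of $ff^\infty$ in
$K(f)$. If $n_k \to \infty$ and $f^{n_k} \to f^\infty$, then
$f^{n_k+r} \to f^{\infty+r}$.
\end{enumerate}
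\end{lemma}

\begin{proof}
The set $K = K(f)$ is nonempty and closed, and $fK \sub K$, so $K$ is an ideal.
Given $a,b \in K$, choose $m_i$ and $n_i$ with $f^{m_i} \to a$, $f^{n_i} \to b$
and $n_i - m_i \to \infty$. After passing to a subsequence, $f^{n_i-m_i}$
converges to some $s \in K$, and $b = sa$. Hence $K$ is a group. An idempotent
$p \in S(f)$ satisfies $p = p^n \in \Cl\{f^n,f^{n+1},\ldots\}$ for all $n$, so it
lies in $K$ and is the identity there.

For the second part, every $s \in K$ satisfies $f^\infty s = s$, so
$\rho(f^\infty f^n,f^n) \leq 2\rho(f^n,s)$. By compactness, the distance from
$f^n$ to $K$ tends to $0$.

The third part is clear for $r \geq 0$. For $r < 0$, any limit point $s$ of
$(f^{n_k+r})$ lies in $K$ and satisfies $f^{-r}s = f^\infty$. This forces
$s = f^{\infty+r}$.
\end{proof}

\begin{propn}\label{propn:dual}
Let $f$ be precompact, and suppose that $f^\infty = \iota\pi$ for some
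$\iota \from M \to X$ and $\pi \from X \to M$ with $\pi\iota = 1$. Then $f$ has
eventual image duality. Its eventual image is $M$, with structure maps $\iota$
and $\pi$, and $\widetilde f^{\,r} = \pi f^{\infty+r}\iota$ for all $r \in \Z$.
\end{propn}

\begin{proof}
Put $\widetilde f = \pi f\iota$. Since $f$ commutes with $f^\infty$, we have
$f\iota = \iota\widetilde f$ and $\pi f = \widetilde f\pi$. By
Lemma~\ref{lemma:group}, $\widetilde f$ is invertible and has the stated powers.
Hence $(\iota\widetilde f^{\,n})_{n \in \Z}$ is a cone on~\eqref{eq:seq}.

Let $(s_n)$ be any cone. For every $m \geq 1$ we have $s_n = f^m s_{n-m}$, so
\[
\rho(f^\infty s_n, s_n) \leq \rho(f^\infty f^m, f^m).
\]
Letting $m \to \infty$ gives $s_n = \iota\pi s_n$. Also
$\pi s_{n+1} = \widetilde f\pi s_n$, so $s_n = \iota\widetilde f^{\,n}\pi s_0$ for
all $n \in \Z$. Thus the cone factors through $M$, and does so uniquely because
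$\iota$ is monic.

Dually, $(\widetilde f^{\,-n}\pi)_{n \in \Z}$ is a colimit cone. The canonical
map from limit to colimit is $\pi\iota = 1$.
\end{proof}

\begin{lemma}\label{lemma:simul}
If $f$ and $f'$ are precompact, there is a sequence $n_k \to \infty$ such that
$f^{n_k} \to f^\infty$ and $(f')^{n_k} \to (f')^\infty$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lemma:group} to $(f,f')$ in the product category. The two
components of its idempotent are idempotents in $S(f)$ and $S(f')$.
\end{proof}

\section{Kernels and the main theorem}\label{sec:main}

\begin{defn}
A \demph{kernel} on a compact metrizable space $X$ is a continuous function
$c \from X \times X \to [0,\infty]$.
\end{defn}

We regard a kernel as an endomorphism of $X$ in $\Prof$, giving $X$ any Lawvere
space structure for which $c$ is a profunctor. The discrete structure always
works, and the choice does not affect what follows. The powers of $c$ are
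\[
c^n(x,y) = \min\Bigl\{ \sum_{i=0}^{n-1} c(x_i,x_{i+1}) : x_0 = x,\ x_n = y \Bigr\}.
\]

\begin{lemma}\label{lemma:equi}
The functions $e^{-c^n}$ ($n \geq 1$) are equicontinuous. Hence $c$ is
precompact, and every element of $S(c)$ is a kernel.
\end{lemma}

\begin{proof}
Only the first term of the sum involves $x_0$, so
\[
\bigl| e^{-c^n(x,y)} - e^{-c^n(x',y)} \bigr|
\leq \sup_z \bigl| e^{-c(x,z)} - e^{-c(x',z)} \bigr|.
\]
A similar inequality holds in the second variable. Now apply the
Arzel\`a--Ascoli theorem, noting that a limit of profunctors is a profunctor.
\end{proof}

To use Proposition~\ref{propn:dual}, we must split $c^\infty$.

\begin{lemma}\label{lemma:split}
Let $h$ be an idempotent kernel, and put $A = \{a \in X : h(a,a) = 0\}$. Then
\[
h(x,y) = \inf_{a \in A} \bigl(h(x,a) + h(a,y)\bigr) \qquad (x,y \in X).
\]
\end{lemma}

\begin{proof}
Idempotence implies the triangle inequality for $h$, which gives $\leq$. For the
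converse, we may assume that $h(x,y) < \infty$. Put $x_0 = x$. By idempotence and
compactness, we can choose $x_1, x_2, \ldots$ such that
\[
h(x_n,y) = h(x_n,x_{n+1}) + h(x_{n+1},y).
\]
Then $\sum_n h(x_n,x_{n+1})$ converges, so $h(x_m,x_n) \to 0$ as $n > m \to \infty$.
Also $h(x,x_n) + h(x_n,y) \leq h(x,y)$ for $n \geq 1$. Any limit point $a$ of
$(x_n)$ therefore satisfies $h(a,a) = 0$ and $h(x,a) + h(a,y) \leq h(x,y)$.
\end{proof}

\begin{lemma}\label{lemma:auto}
Let $M$ be a compact Lawvere space, and let $\phi \from M \pto M$ have an inverse
$\psi$ in $\Prof$. Then $\phi = g_\natural$ for a unique bijective isometry $g$
of $M$. Moreover, $g(a) = b$ if and only if $\phi(a,b) = \psi(b,a) = 0$.
\end{lemma}

\begin{proof}
Let $a \in M$. Since $(\psi\phi)(a,a) = 0$, compactness provides $b$ with
$\phi(a,b) = \psi(b,a) = 0$. For any such $b$ and any $y$,
\[
\phi(a,y) \leq d(b,y) = (\phi\psi)(b,y) \leq \psi(b,a) + \phi(a,y) = \phi(a,y).
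\]
So $\phi(a,-) = d(b,-)$, which determines $b$. Put $g(a) = b$. Then
\[
d(g(a'),g(a)) = \phi(a',g(a)) \leq d(a',a),
\]
so $g$ is distance-decreasing and $\phi = g_\natural$. In the same way,
$\psi = g'_\natural$ for a distance-decreasing map $g'$. By faithfulness, $g'$ is
inverse to $g$.
\end{proof}

The \demph{support} of a kernel $c$ is the set of points that are periodic at
arbitrarily small total cost:
\[
A_c = \Bigl\{ x \in X : \inf_{n \geq 1} c^n(x,x) = 0 \Bigr\}.
\]

\begin{thm}\label{thm:main}
Every kernel $c$ on a compact metrizable space has eventual image duality in
$\Prof$. Moreover:
\begin{enumerate}
\item the support $A_c$ is the closed set $\{x : c^\infty(x,x) = 0\}$;

\item the eventual image is the quotient $M_c$ of $A_c$ that identifies $a$ with
$b$ when $c^\infty(a,b) = c^\infty(b,a) = 0$. It is a compact Lawvere space, with
\[
d([a],[b]) = c^\infty(a,b), \quad
\iota([a],y) = c^\infty(a,y), \quad
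\pi(x,[a]) = c^\infty(x,a);
\]

\item $\widetilde c = g_\natural$ for a bijective isometry $g$ of $M_c$, and
$g[a] = [b]$ if and only if $c^{\infty+1}(a,b) = c^{\infty-1}(b,a) = 0$;

\item as $n \to \infty$, the $\rho$-distance between $c^n$ and the kernel
\[
(x,y) \mapsto \inf_{m \in M_c} \bigl(\pi(x,m) + \iota(g^n(m),y)\bigr)
\]
tends to $0$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{lemma:equi}, $c$ is precompact and $c^\infty$ is an idempotent
kernel. It is a limit of powers of $c$, so $c^\infty(x,x) = 0$ implies
$x \in A_c$. Conversely, let $x \in A_c$. By compactness, some $s \in S(c)$ has
$s(x,x) = 0$. The same holds for every power of $s$, and hence for $s^\infty$.
But $s^\infty$ is an idempotent in $S(c)$, so it equals $c^\infty$. This proves
the first part.

By the triangle inequality for $c^\infty$, the formulas in the second part define
a Lawvere space $M_c$ and profunctors $\iota$ and $\pi$. The symmetrized distance
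on $M_c$ separates points. The surjection $A_c \to M_c$ is continuous, because
$c^\infty$ is continuous and vanishes on the diagonal of $A_c$. So $M_c$ is
compact, and has the quotient topology.

Idempotence of $c^\infty$ gives $\pi\iota = 1$, and Lemma~\ref{lemma:split} gives
$\iota\pi = c^\infty$. By Proposition~\ref{propn:dual}, $c$ has eventual image
duality, with eventual image $M_c$ and
\[
\widetilde c^{\,r}([a],[b]) = c^{\infty+r}(a,b) \qquad (r \in \Z).
\]
The third part now follows from Lemma~\ref{lemma:auto}. The kernel in the fourth
part is $\iota\widetilde c^{\,n}\pi = c^\infty c^n$, so Lemma~\ref{lemma:group}
completes the proof.
\end{proof}

\begin{cor}
The category of compact Lawvere spaces and profunctors has eventual image
duality.
\end{cor}

\begin{proof}
Its endomorphisms are kernels, and their eventual images are compact.
\end{proof}

\begin{example}
Given a finite directed graph, let $c$ be $0$ on edges and $\infty$ elsewhere.
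Then $A_c$ is the set of vertices lying on cycles. The points of $M_c$ are the
cyclic classes of the strongly connected components that contain cycles, and $g$
permutes the classes of each component cyclically.
\end{example}

We will often need to compare two kernels.

\begin{lemma}\label{lemma:compare}
Let $c$ and $c'$ be kernels on $X$ and $X'$, let $u \from X \to X'$ be a function,
and let $0 < \lambda < \infty$. If $c(x,y) \geq \lambda c'(u(x),u(y))$ for all
$x,y$, then
\[
c^{\infty+r}(x,y) \geq \lambda\, (c')^{\infty+r}(u(x),u(y))
\]
for all $x,y \in X$ and $r \in \Z$.
\end{lemma}

\begin{proof}
The corresponding inequality holds for each finite power. Pass to the limit using
Lemmas~\ref{lemma:simul} and~\ref{lemma:group}.
\end{proof}

\section{Continuous maps}\label{sec:maps}

A \demph{system} $(X,f)$ is a compact metrizable space with a continuous
self-map. A \demph{map of systems} is a continuous map commuting with the
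self-maps. We fix a system $(X,f)$.

\begin{defn}
A \demph{cost} for $f$ is a finite-valued kernel $c$ on $X$ such that
$c(x,y) = 0$ if and only if $y = f(x)$.
\end{defn}

For instance, $d(f(x),y)$ is a cost whenever $d$ is a metric inducing the
topology. For any cost and compatible metric, compactness shows that $c(x,y)$ is
small if and only if $d(f(x),y)$ is small. Also $c^n \leq \max c$, since we may
follow the orbit of $x$ until the last step.

\begin{propn}\label{propn:inv}
Let $c$ be a cost for $f$. Then $fA_c = A_c$, and every $a \in A_c$ satisfies
\[
c^{\infty-1}(f(a),a) = 0, \qquad g[a] = [f(a)].
\]
\end{propn}

\begin{proof}
Choose $n_k \to \infty$ with $c^{n_k} \to c^\infty$. For each $k$, take a
minimizing path of length $n_k$ from $a$ to $a$. The total costs of these paths
tend to $0$. Let $y_k$ be the second point of the $k$th path and $z_k$ the
penultimate point.

Since $c(a,y_k) \to 0$, we have $y_k \to f(a)$. Rotating the paths shows that
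$c^{n_k}(y_k,y_k) \to 0$, and deleting their first steps shows that
$c^{n_k-1}(y_k,a) \to 0$. By uniform convergence, $f(a) \in A_c$ and
$c^{\infty-1}(f(a),a) = 0$. Similarly, any limit point $z$ of $(z_k)$ lies in
$A_c$ and satisfies $f(z) = a$. Finally,
\[
c^{\infty+1}(a,f(a)) \leq c(a,f(a)) + c^\infty(f(a),f(a)) = 0,
\]
so $g[a] = [f(a)]$ by Theorem~\ref{thm:main}.
\end{proof}

Next we remove the dependence on the cost. Write $Z_c$ for the closed subset
$\{(x,y) : c^\infty(x,y) = 0\}$ of $X \times X$. Call $c$ \demph{fine} if
$Z_c \sub Z_{c'}$ for every cost $c'$. By Lemma~\ref{lemma:compare}, any cost that
is pointwise at least as large as a fine cost is fine.

\begin{propn}
Every system has a fine cost.
\end{propn}

\begin{proof}
Since $X \times X$ is second countable, there are costs $c_1, c_2, \ldots$ such
that $\bigcap_i Z_{c_i}$ is the intersection of all the sets $Z_{c'}$. Put
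$c = \sum_i 2^{-i} c_i/(1 + \max c_i)$. This is a cost, and $Z_c \sub Z_{c_i}$ for
all $i$ by Lemma~\ref{lemma:compare}.
\end{proof}

\begin{defn}
Let $c$ be a fine cost for $f$. Put $A(f) = A_c$, and for $a,b \in A(f)$ write
$a \preceq b$ if $c^\infty(a,b) = 0$. The \demph{eventual image} $M(f)$ is the
topological space $M_c$, with the partial order induced by $\preceq$ and the
homeomorphism induced by $f$.
\end{defn}

All of this structure is determined by $Z_c$, so it does not depend on the choice
of fine cost.

\begin{propn}\label{propn:functor}
A map of systems $u \from (X,f) \to (X',f')$ sends $A(f)$ into $A(f')$ and
preserves $\preceq$. Thus $A$ and $M$ are functors.
\end{propn}

\begin{proof}
Let $c$ and $c'$ be fine costs for $f$ and $f'$. Then $c(x,y) + c'(u(x),u(y))$ is
a fine cost for $f$. Apply Lemma~\ref{lemma:compare} to it.
\end{proof}

\begin{example}
Suppose that the iterates of $f$ are equicontinuous. Replacing a metric $d$ by
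$\sup_{n \geq 0} d(f^n(x),f^n(y))$, we may assume that $f$ is
distance-decreasing. Leinster's idempotent $f^\infty$ is a uniform limit of powers
of $f$ \cite[Section~8]{Lei}. Hence the cost $f_\natural$ has idempotent
$(f^\infty)_\natural$, whose zero set is the graph of $f^\infty$.

Any cost $c$ satisfies $c^n(x,f^n(x)) = 0$, so $c^\infty(x,f^\infty(x)) = 0$ by
Lemma~\ref{lemma:simul}. Therefore $f_\natural$ is fine, and both $A(f)$ and $M(f)$
are Leinster's eventual image $\bigcap_n \im(f^n)$, with the trivial order.
\end{example}

\section{Lyapunov maps}\label{sec:lyap}

A Lyapunov function is a map to an ordered set that is monotone along orbits. An
equicontinuous factor is an equivariant map to a space with an isometry. The
following notion includes both.

\begin{defn}
Let $N$ be a compact Lawvere space with finite distances, equipped with a
bijective isometry $g$. A continuous map $u \from X \to N$ is a
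\demph{Lyapunov map} for $f$ if
\[
d\bigl(gu(x), uf(x)\bigr) = 0 \qquad \text{for all } x \in X.
\]
It is \demph{neutral} at $x$ if $gu(x) = uf(x)$.
\end{defn}

Our targets $N$ will usually be sets of bounded real functions, with
\begin{equation}\label{eq:sup}
d(\phi,\psi) = \sup \max\{\phi - \psi, 0\}.
\end{equation}
Then $D$ is the sup metric, and the Lyapunov condition says that $gu \leq uf$.

\begin{thm}\label{thm:lyap}
Let $(X,f)$ be a system.
\begin{enumerate}
\item Every Lyapunov map $u$ is neutral at every point of $A(f)$, and satisfies
$d(u(a),u(b)) = 0$ whenever $a \preceq b$.
\item There is a Lyapunov map $u$ that is neutral exactly on $A(f)$, and such that
for $a,b \in A(f)$,
\[
a \preceq b \iff d(u(a),u(b)) = 0.
\]
It induces a homeomorphism from $M(f)$ to $u(A(f))$.
\end{enumerate}
\end{thm}

We call a map as in the second part \demph{complete}.

\begin{proof}
Let $c$ be a fine cost. Given a Lyapunov map $u \from X \to N$, put
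\[
c'(x,y) = c(x,y) + d(uf(x),u(y)).
\]
This is again a fine cost. By the triangle inequality,
$c'(x,y) \geq g_\natural(u(x),u(y))$. Since $g_\natural$ is an automorphism of $N$
in $\Prof$, the second part of Lemma~\ref{lemma:group} shows that
$(g_\natural)^\infty$ is the identity. So Lemma~\ref{lemma:compare} gives
\[
(c')^{\infty+r}(x,y) \geq d(g^r u(x), u(y)) \qquad (r \in \Z).
\]
The case $r = 0$ proves the assertion about $\preceq$. For $a \in A(f)$, the case
$r = -1$ and Proposition~\ref{propn:inv} give $d(uf(a),gu(a)) = 0$. The distance
in the other direction is $0$ by hypothesis, so $u$ is neutral at $a$.

We construct a complete Lyapunov map in two pieces. Both take values in the
continuous real functions on $X$, with the distance~\eqref{eq:sup}.

First let $N_1 = \{s(x,-) : s \in K(c),\ x \in X\}$. This is a continuous image of
$K(c) \times X$, so it is compact. Define $g_1 \from N_1 \to N_1$ by
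\[
(g_1\phi)(z) = \min_y \bigl(\phi(y) + c(y,z)\bigr).
\]
This map is distance-decreasing. The same formula with $c^{\infty-1}$ in place of
$c$ defines a distance-decreasing inverse, so $g_1$ is an isometry. Put
$u_1(x) = c^\infty(x,-)$. Then
\[
g_1u_1(x) = c^{\infty+1}(x,-) \leq c(x,f(x)) + c^\infty(f(x),-) = u_1f(x),
\]
so $u_1$ is a Lyapunov map. For $a,b \in A(f)$ we have
\[
d(u_1(a),u_1(b)) = c^\infty(a,b).
\]
Here $\leq$ is the triangle inequality, and $\geq$ follows by evaluating at $b$.

Next put $L = \inf_{n \geq 1} c^n$, which is continuous by Lemma~\ref{lemma:equi}.
Define $u_2(y) = -L(-,y)$, and give $N_2 = u_2(X)$ the identity isometry. Appending
a step of cost zero shows that $L(z,f(y)) \leq L(z,y)$, so $u_2$ is a Lyapunov map.
If $x \notin A(f)$ then $L(x,x) > 0 = L(x,f(x))$, so $u_2$ is not neutral at $x$.

Now take $u = (u_1,u_2)$, giving $N_1 \times N_2$ the maximum of the two distances.
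By the first part, $u$ has the required properties. It induces a continuous
bijection $M(f) \to u(A(f))$ of compact Hausdorff spaces.
\end{proof}

\begin{cor}
Suppose that $A(f) = X$, as happens when the recurrent points of $f$ are dense.
Then $M(f)$ is the maximal equicontinuous factor of $(X,f)$. That is, every map of
systems from $(X,f)$ to a bijective isometry of a compact metric space factors
through $M(f)$, and $M(f)$ is itself such a system.
\end{cor}

\begin{proof}
Recurrent points lie in the closed set $A(f)$. The homeomorphism of $M(f)$ is an
isometry for the symmetrized distance of any fine cost. Every map of the stated
kind is a Lyapunov map, so Theorem~\ref{thm:lyap} applies.
\end{proof}

The two invariance properties of \cite[Propositions~3.1 and~3.2]{Lei} now extend to
all systems. Recall that $f$ and $f'$ are \demph{shift equivalent} if there are
maps of systems $u$ and $v$ between them with $vu = f^n$ and $uv = (f')^n$, for
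some $n$.

\begin{cor}
For $n \geq 1$, we have $A(f^n) = A(f)$, and $M(f^n) = M(f)$ as ordered spaces.
Shift equivalent systems have isomorphic eventual images.
\end{cor}

\begin{proof}
A Lyapunov map $u$ for $f$, with isometry $g$, is also one for $f^n$, with
isometry $g^n$. If it is neutral at $x$ for $f^n$, then it is neutral at $x$ for
$f$: the distances from $g^nu(x)$ to $g^{n-1}uf(x)$, and from there to
$uf^n(x) = g^nu(x)$, both vanish.

Conversely, let $u \from X \to N$ be a Lyapunov map for $f^n$. Then
$(u,uf,\ldots,uf^{n-1})$ is a Lyapunov map for $f$, where $N^n$ has the isometry
\[
(p_0,\ldots,p_{n-1}) \mapsto (p_1,\ldots,p_{n-1},gp_0).
\]
It is neutral at the same points as $u$. The first assertion now follows from
Theorem~\ref{thm:lyap}. The second follows from Proposition~\ref{propn:functor},
since every system induces an automorphism of its own eventual image.
\end{proof}

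\section{Rational maps}\label{sec:rat}

Let $f$ be a rational map of the Riemann sphere, of degree at least $2$, with Julia
set $J$. We use three standard facts~\cite{Miln}.
\begin{itemize}
\item Repelling periodic points are dense in $J$.
\item If an open set meets $J$, its forward images together omit at most two points
of the sphere.
\item By Sullivan's theorem~\cite{Sul} and the classification of periodic Fatou
components, every point outside $J$ lies in the basin of an attracting or
parabolic cycle, or is eventually mapped into a periodic rotation domain (a Siegel
disc or Herman ring).
\end{itemize}
Here `attracting' includes `superattracting'. Let $B$ be the union of $J$ and the
parabolic basins. Let $P$ be the set of attracting periodic points, and $R$ the
union of the periodic rotation domains.

\begin{thm}\label{thm:rat}
We have $A(f) = B \cup P \cup R$. For $a,b \in A(f)$, we have $a \preceq b$ if and
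only if $a = b$ or $a \in B$. Hence $M(f)$ is obtained from $B \cup P \cup R$ by
collapsing $B$ to a point.
\end{thm}

\begin{proof}
Let $c$ be any cost. We first show that $c^\infty(x,y) = 0$ for all $x \in B$ and
all $y$.

Suppose that $x \in J$, and let $\eps > 0$. The open set
$U = \{z : c(x,z) < \eps\}$ meets $J$. So it contains a repelling periodic point,
of period $q$ say, and an open neighbourhood $V$ of that point with
$V \sub f^qV$. For each $0 \leq r < q$, the sets $f^{kq+r}V$ increase with $k$, and
their union omits at most two points. Thus, all but finitely many points $w$ lie in
$f^mU$ for all large $m$. Since $f$ is surjective, we can choose such a $w$ with
$c(w,y) < \eps$. Then $c^{m+2}(x,y) < 2\eps$ for all large $m$, and hence
$c^\infty(x,y) = 0$.

Now suppose that $x$ lies in a parabolic basin. Choose $n_k \to \infty$ such that
$c^{n_k} \to c^\infty$ and $f^{n_k}(x)$ converges. The limit $z$ lies on the
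parabolic cycle, so $z \in J$. Since $c^\infty(x,z) = 0$, the triangle inequality
gives $c^\infty(x,y) = 0$.

The points of $P \cup R$ are recurrent. It follows that $B \cup P \cup R \sub A(f)$,
and that $a \preceq b$ whenever $a \in B$ and $b \in A(f)$.

For the converses we construct Lyapunov maps into the space of sequences
$\phi \from \Z \to [0,1]$. We use the distance~\eqref{eq:sup} and the shift
$(g\phi)_n = \phi_{n+1}$.

Let $a \in R$. The map $f$ restricts to a homeomorphism of $R$. Using closed
invariant subdiscs or subannuli, choose a compact neighbourhood $R_0 \sub R$ of $a$
such that $fR_0 = R_0$ and the powers $(f|_{R_0})^n$, $n \in \Z$, are
equicontinuous. Let $\psi$ be a continuous $[0,1]$-valued function supported in the
interior of $R_0$, with $\psi(a) = 1$. Define
\[
u(y)_n = \psi\bigl((f|_{R_0})^n(y)\bigr) \text{ for } y \in R_0,
\qquad u(y) = 0 \text{ for } y \notin R_0.
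\]
This is continuous for the sup metric, since it vanishes on the boundary of $R_0$.
Its image is compact and shift-invariant, and $gu \leq uf$. So $u$ is a Lyapunov
map.

Next let $a = a_0 \in P$ lie on the cycle $(a_i)_{i \in \Z/q\Z}$. Choose arbitrarily
small disjoint closed neighbourhoods $V_i$ of $a_i$ such that $fV_{i-1}$ lies in
the interior of $V_i$. Choose continuous $[0,1]$-valued functions $\psi_i$, equal to
$1$ on $fV_{i-1}$ and to $0$ outside $V_i$. Then $u(y)_n = \psi_{-n}(y)$ defines a
Lyapunov map into the compact space of $q$-periodic sequences.

In both cases $u(a)_0 = 1$. Given $b \neq a$, we can arrange that $u(b)_0 = 0$. By
Theorem~\ref{thm:lyap}, therefore, $a \preceq b$ implies $a = b$ when
$a \in P \cup R$.

Finally, let $x \notin B \cup P \cup R$. The orbit of $x$ enters $R$ or converges to
an attracting cycle. So one of the maps above can be chosen with $u(x) = 0$ and
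$u(f^k(x)) \neq 0$ for some $k$. Then $u$ fails to be neutral somewhere on the orbit
of $x$. Since $A(f)$ is invariant, $x \notin A(f)$.
\end{proof}

\begin{example}\label{eg:square}
For $f(z) = z^2$ we obtain $A(f) = \T \cup \{0,\infty\}$. The eventual image has
three points, $\T$, $0$ and $\infty$. The first lies below the other two, which
records that small errors lead from the circle to either attractor, but not back.
\end{example}

\section{The chain recurrent set}\label{sec:cr}

Let $(X,f)$ be a system, with a compatible metric $d$. An \demph{$\eps$-chain} is a
sequence $x_0, \ldots, x_n$ with $n \geq 1$ and $d(f(x_i),x_{i+1}) < \eps$ for all
$i < n$. A point $x$ is \demph{chain recurrent} if for every $\eps > 0$ there is an
$\eps$-chain from $x$ to itself. It is standard that the set $\CR(f)$ of such points
is closed, is independent of $d$, satisfies $f\CR(f) = \CR(f)$, and is preserved by
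maps of systems~\cite{Akin,Con}.

\begin{propn}\label{propn:largest}
Every cost $c$ satisfies $A_c \sub \CR(f)$, and equality holds for some cost.
\end{propn}

\begin{proof}
A path of small total cost has small errors, which gives the inclusion. For
$k, n \geq 1$, consider the points that can be joined to themselves by a
$(1/k)$-chain of length at most $n$. They form an open set. By compactness, for each
$k$ this set contains $\CR(f)$ for some $n = n_k$. Choose a continuous strictly
increasing function $\theta$ with $\theta(0) = 0$ and $\theta(1/k) \leq 1/(kn_k)$
for all $k$. The cost $\theta(d(f(x),y))$ then has support $\CR(f)$.
\end{proof}

For the squaring map, $\CR(f) = \T \cup \{0,\infty\}$. Indeed, the left-hand side
contains $A(f)$. If $0 < |x| < 1$, then for small $\eps$, every $\eps$-chain from $x$
enters and remains in a disc about $0$ that does not contain $x$. The case
$1 < |x| < \infty$ is symmetric. So \emph{every} cost for the squaring map has the
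support that Leinster asked for.

We now ask how much freedom his example leaves to any possible theory.

\begin{defn}
A \demph{recurrence functor} $E$ assigns to each system a closed subset
$E(X,f) \sub X$ with $fE(X,f) = E(X,f)$, such that maps of systems preserve these
subsets. It is \demph{normalized} if $E(X,f) = \bigcap_n \im(f^n)$ for finite $X$.
It is \demph{continuous} if it preserves limits of sequences of systems
$\cdots \to X_2 \to X_1$.
\end{defn}

\begin{thm}\label{thm:unique}
There is exactly one normalized continuous recurrence functor whose value on the
squaring map is $\T \cup \{0,\infty\}$, namely $\CR$. More precisely, let $E$ be a
continuous recurrence functor.
\begin{enumerate}
\item If $E$ is normalized, then $\CR(f) \sub E(X,f)$ for every system.
\item If the value of $E$ on the squaring map is disjoint from the real interval
$(0,1)$, then $E(X,f) \sub \CR(f)$ for every system.
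\end{enumerate}
\end{thm}

\begin{proof}
For the first part, let $x \in \CR(f)$. For each $k$, repeating a $(1/k)$-chain from
$x$ to itself gives a periodic point $\xi_k$ of the shift on $X^\N$. Let $Y_m$ be the
closure of the union of the orbits of $\xi_m, \xi_{m+1}, \ldots$. Every periodic
point is the image of a point of a finite cycle. So by normalization and
closedness, $E(Y_m) = Y_m$. By continuity, $E(Y) = Y$, where $Y = \bigcap_m Y_m$.

Every element of $Y$ is an orbit of $f$, so the $0$th coordinate is a map of systems
$Y \to X$. It sends any limit point of $(\xi_k)$ to $x$. Hence $x \in E(X,f)$.

For the second part, suppose that $x \in E(X,f)$, but that for some $\eps > 0$ there
is no $\eps$-chain from $x$ to itself. Let $U$ be the set of endpoints of
$\eps$-chains starting at $x$. Then $U$ is open, $x \notin U$, $f(x) \in U$ and
$f(\Cl U) \sub U$. Choose a continuous function $\psi \from X \to [0,1]$ that is $1$ on
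$f(\Cl U)$ and $0$ outside $U$. Then
\[
\psi(x) = 0, \qquad \psi(f^2(x)) = 1, \qquad \psi(y) > 0 \implies \psi(f(y)) = 1.
\]

Let $\widehat X$ be the limit of $\cdots \xrightarrow{f} X \xrightarrow{f} X$. It is the
space of orbits $y = (y_n)_{n \in \Z}$, with the shift map. By continuity of $E$, and
because $fE(X,f) = E(X,f)$, there is some $\widehat x \in E(\widehat X)$ with
$\widehat x_0 = x$.

For $y \in \widehat X$, the sequence $(\psi(y_n))$ belongs to the set $\Sigma$ of
$s \in [0,1]^\Z$ such that $s_n > 0$ implies $s_{n+1} = 1$. The map
\[
[-\infty,\infty] \to \Sigma, \qquad
t \mapsto \bigl(\min\{1,\max\{0,t+n\}\}\bigr)_{n \in \Z}
\]
is a continuous bijection, hence a homeomorphism. It carries translation by $1$ to
the shift. We obtain a continuous function $t \from \widehat X \to [-\infty,\infty]$
that increases by $1$ under the shift. Since $(\psi(\widehat x_n))$ is not constant,
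$t(\widehat x)$ is finite. Now $y \mapsto \exp(-2^{t(y)})$ is a map of systems from
$\widehat X$ to the squaring map, and it sends $\widehat x$ into $(0,1)$. This
contradicts the hypothesis on $E$.

It remains to check that $\CR$ has the stated properties. It is plainly normalized,
and we have computed its value on the squaring map. For continuity, let $X$ be the
limit of a sequence of systems $X_i$. The coordinates of a chain recurrent point of
$X$ are chain recurrent. Conversely, let $x \in X$ have chain recurrent coordinates,
and let $\eps > 0$.

Give $\prod_i X_i$ a metric $\sum_i 2^{-i}d_i$ with $d_i \leq 1$, and let $F$ be the
product map. Choose $0 < \eta < \eps/3$ such that points within $\eta$ of each other
have $F$-images within $\eps/3$. Let $Y_j$ be the set of points of the product whose
first $j$ coordinates are compatible. These closed sets decrease to $X$. So we can
choose $j$ such that $2^{-j} < \eps/6$ and every point of $Y_j$ is within $\eta$ of
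$X$.

A sufficiently fine chain from $x_j$ to itself in $X_j$ gives an $(\eps/3)$-chain from
$x$ to itself in $Y_j$: project it to the earlier coordinates, and hold the later ones
constant. Replacing each intermediate point by a point of $X$ within $\eta$ of it
produces an $\eps$-chain in $X$.
\end{proof}

\section{Enrichment and periodic points}\label{sec:enr}

In Leinster's three categories, $x$ lies in the eventual image exactly when it lies
in the set $\{f(x), f^2(x), \ldots\}$, in its span, or in its closure, respectively.
He proved these statements separately and asked for a common explanation. Our
supports are a fourth example of the same pattern. We finish by explaining his three
at once.

Let $\V$ be a symmetric monoidal closed category with unit $I$. Let $\C$ be a
$\V$-category with underlying category $\C_0$, and let $f \from X \to X$ in $\C_0$.
Write $f_A$ for the endomorphism $\C(A,f)$ of $\C(A,X)$.

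Suppose that $\V$ has a factorization system whose embeddings are monic. Call a map
$x \from A \to X$ \demph{periodic} if, as an element $I \to \C(A,X)$, it factors
through every embedding $U \rightarrowtail \C(A,X)$ such that $f_A$ restricts to $U$
and $fx$ factors through $U$.

We use two results from~\cite{Lei}. A map between endomorphisms with eventual image
duality is compatible with $\iota$, $\pi$, the induced automorphisms and the
idempotents (Lemma~2.9 there, and the paragraph defining $u_*$). A category with a
factorization system of \emph{finite type} (Definition~4.4) has eventual image
duality, and in it $\im^\infty(s)$ is the limit of the sequence of embeddings
$\cdots \rightarrowtail \im(s^2) \rightarrowtail \im(s)$ (Theorem~4.9).

\begin{thm}
Suppose that $\V$ has eventual image duality and that idempotents split in $\C_0$.
Then $\C_0$ has eventual image duality, and $\C(A,f^\infty) = (f_A)^\infty$ for all
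$A$.

If, moreover, $\V$ has a factorization system of finite type with monic embeddings,
then $x \from A \to X$ is periodic if and only if $f^\infty x = x$.
\end{thm}

\begin{proof}
First, $(s \otimes 1)^\infty = s^\infty \otimes 1$ for every endomorphism $s$ in $\V$.
Indeed, tensoring preserves colimits, so we may take $\pi_{s \otimes 1} = \pi_s \otimes 1$.
It also sends the limit cone of $s$ to a cone, so
$\iota_s \otimes 1 = \iota_{s \otimes 1}k$ for some $k$. Composing with
$\pi_{s \otimes 1}$ shows that $k = 1$.

Let $e \from X \to X$ be the result of applying $(f_X)^\infty$ to $1_X$. Composition
\[
\C(X,X) \otimes \C(A,X) \to \C(A,X)
\]
intertwines $f_X \otimes 1$ with $f_A$. It therefore intertwines
$(f_X)^\infty \otimes 1$ with $(f_A)^\infty$. Substituting $1_X$ in the first variable
gives $\C(A,e) = (f_A)^\infty$. In particular, $e$ is idempotent and commutes with $f$.

Split $e$ as $ip$, through an object $M$, and put $h = pfi$. Then $\C(A,M)$ is the
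eventual image of $f_A$, with automorphism $\C(A,h)$. By the Yoneda lemma, $h$ is
invertible. Each functor $\C(A,-)$ sends the cone $(ih^n)_{n \in \Z}$ to a limit cone.
Since $\V(I,-)$ preserves limits, $(ih^n)$ is a limit cone in $\C_0$.

Dually, the colimit of~\eqref{eq:seq} is the splitting of an idempotent $e'$ such that
$\C(e',A) = \C(f,A)^\infty$ for all $A$. The elements $ih^np$ form a cone from $I$ to
the diagram of $\C(f,X)$, so they are fixed by $\C(f,X)^\infty$. Taking $n = 0$ gives
$ee' = e$. The dual argument gives $ee' = e'$. Hence $e = e'$, and $f$ has eventual image
duality with $f^\infty = e$.

Now suppose that $f^\infty x = x$. Let $m \from U \rightarrowtail \C(A,X)$ be an
embedding such that $f_A$ restricts to an endomorphism $s$ of $U$ and $fx = my$. Then
\[
m\,\iota_s\, \widetilde s^{\,-1} \pi_s\, y
= \iota_{f_A} (\widetilde{f_A})^{-1} \pi_{f_A} f_A\, x
= (f_A)^\infty x = x.
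\]
So $x$ factors through $U$, and $x$ is periodic.

Conversely, let $x$ be periodic. The map $f_A$ restricts to each subobject
$U_n = \im(f_A^n)$. If $x$ factors through $U_n$, then $fx$ factors through $U_{n+1}$,
and hence so does $x$. By induction, $x$ factors through every $U_n$. These
factorizations are compatible because embeddings are monic. So $x$ factors through the
limit $\im^\infty(f_A)$, giving $f^\infty x = x$.
\end{proof}

\begin{example}
Take $\C = \V$ and $A = I$, where $\V$ is one of Leinster's three categories. The
embeddings are the inclusions of subsets, linear subspaces and closed subspaces,
respectively. The least invariant one containing $f(x)$ is
$\{f(x), f^2(x), \ldots\}$, its span, or its closure. The theorem therefore gives all
three descriptions of the eventual image by periodic points.
\end{example}

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{99}
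\small

\bibitem{Akin} E.~Akin. \emph{The General Topology of Dynamical Systems}. American
Mathematical Society, 1993.

\bibitem{AW} E.~Akin and J.~Wiseman. Varieties of mixing. arXiv:1710.04980, 2017.

\bibitem{Aus} J.~Auslander. Generalized recurrence in dynamical systems.
\emph{Contributions to Differential Equations} 3 (1964), 65--74.

\bibitem{BB} P.~Bernard and B.~Buffoni. Weak KAM pairs and Monge--Kantorovich duality.
arXiv:math/0511746, 2005.

\bibitem{BR} P.~Bernard and J.-M.~Roquejoffre. Convergence to time-periodic solutions in
time-periodic Hamilton--Jacobi equations on the circle. \emph{Communications in Partial
Differential Equations} 29 (2004), 457--469.

\bibitem{BSW} O.~Bernardi, M.~Sensi and J.~Wiseman. Recurrent sets and Lyapunov functions:
from topological dynamics to weak KAM theory. arXiv:2611.27887, 2026.

\bibitem{CLS} R.~Cockett, J.-S.~P.~Lemay and P.~V.~Srinivasan. Drazin inverses in
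categories. arXiv:2402.18226, 2024.

\bibitem{Con} C.~Conley. \emph{Isolated Invariant Sets and the Morse Index}. American
Mathematical Society, 1978.

\bibitem{Eas} R.~Easton. Chain transitivity and the domain of influence of an invariant
set. In \emph{Lecture Notes in Mathematics} 668, Springer, 1978, 95--102.

\bibitem{FP} A.~Fathi and P.~Pageault. Aubry--Mather theory for homeomorphisms.
\emph{Ergodic Theory and Dynamical Systems} 35 (2015), 1187--1207.

\bibitem{KV} W.~Kalies and R.~Vandervorst. Priestley duality and representations of
recurrent dynamics. arXiv:2407.14359, 2024.

\bibitem{Law} F.~W.~Lawvere. Metric spaces, generalized logic and closed categories.
\emph{Rendiconti del Seminario Matematico e Fisico di Milano} 43 (1973), 135--166.

\bibitem{Lei} T.~Leinster. The eventual image. arXiv:2210.00302, 2022.

\bibitem{Mat} J.~N.~Mather. Variational construction of connecting orbits. \emph{Annales
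de l'Institut Fourier} 43 (1993), 1349--1386.

\bibitem{Miln} J.~Milnor. \emph{Dynamics in One Complex Variable}, third edition.
Princeton University Press, 2006.

\bibitem{Num} K.~Numakura. On bicompact semigroups. \emph{Mathematical Journal of Okayama
University} 1 (1952), 99--108.

\bibitem{Sul} D.~Sullivan. Quasiconformal homeomorphisms and dynamics I. \emph{Annals of
Mathematics} 122 (1985), 401--418.

\bibitem{Wis} J.~Wiseman. The generalized recurrent set and strong chain recurrence.
arXiv:1512.03365, 2015.

\bibitem{Zav} M.~Zavidovique. Discrete and continuous weak KAM theory: an introduction
through examples and its applications to twist maps. arXiv:2308.06356, 2023.

\end{thebibliography}

\end{document}
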